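\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}
\setenumerate[1]{label=(\arabic*)}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\LC}{\mathsf{C}}
\newcommand{\FPC}{\textsf{\upshape FP+C}}

\title{Identifying Graphs of Bounded Rank Width:\\ A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
 We give a short proof of the theorem of Grohe and Neuen that every graph of
 rank width at most $k$ is identified by the Weisfeiler-Leman algorithm of
 dimension $3k+4$. The proof builds an isomorphism from the leaves of a rank
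 decomposition upwards. It needs no pebble strategy and no analysis of colour
 refinement. It works in dimension $\max\{3k,2k+2\}$, which for $k\ge2$ also
 improves the best previous bound of $3k+1$.

 The same lemmas give a short proof of the second theorem of Grohe and Neuen:
 on graphs of bounded rank width, every polynomial-time property is
 expressible in fixed-point logic with counting.
\end{abstract}

\section{Introduction}

A graph has rank width at most $k$ if its vertex set can be split recursively,
down to single vertices, so that the adjacency matrix between each part and the
rest of the graph has rank at most $k$. The parameter is due to Oum and
Seymour~\cite{OS06}, who showed that it is bounded on the same graph classes as
clique width. A cut of small rank may be crossed by many disjoint edges. So the
usual way of handling graphs of small tree width, which is to delete a
separator and treat the components one by one, is not directly available.

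Grohe and Schweitzer~\cite{GS15} found the first polynomial-time isomorphism
test for graphs of bounded rank width. Grohe and Neuen~\cite{GN23} then proved
that the Weisfeiler-Leman (WL) algorithm of dimension $3k+4$ \emph{identifies}
each graph of rank width at most $k$, that is, tells it apart from all graphs
not isomorphic to it. The dimension was lowered to $3k+3$ by Levet, Rombach and
Sieger~\cite{LRS24}, and to $3k+1$ by Kalampakas~\cite{Kal26}. Both papers
refine the strategy of Grohe and Neuen in the bijective pebble game and rely on
their lemmas. We give a more direct argument.

\begin{theorem}\label{thm:wl}
 Every vertex-coloured graph of rank width at most $k$ is identified by the
 Weisfeiler-Leman algorithm of dimension $\max\{3k,2k+2\}$, and hence by that
 of dimension $3k+4$.
\end{theorem}

The earlier proofs descend the decomposition and confine a non-isomorphism to
smaller and smaller components of a flipped graph. In~\cite{GN23,Kal26}, a
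suitable flip is obtained from a stable colouring, the flips for the two
children of a node are played one after the other, and the colourings must be
tracked as pebbles are lifted. Three observations let us omit this work.
\begin{enumerate}
 \item Bases for the rows and columns of a cut predict all adjacencies across
  it by an explicit formula. The wrong predictions form a digraph, whose strong
  components we call \emph{blocks}. Adjacency between different blocks depends
  only on the logical types of the two vertices, because the strong components
  of a digraph are partially ordered.
 \item Consequently, two blocks that are isomorphic, with their types, can be
  exchanged by an automorphism. This replaces all arguments about lifting
  pebbles.
 \item If the induction produces \emph{type-preserving} embeddings, then the
  embeddings for two children are easy to merge: the type of a vertex decides
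  which of them to use.
\end{enumerate}
The only result we quote for Theorem~\ref{thm:wl} is the standard
correspondence between WL and counting logic.

Grohe and Neuen also proved the following theorem on fixed-point logic with
counting (\FPC), using a second kind of flip and a separate, longer
construction.

\begin{theorem}[\cite{GN23}]\label{thm:fpc}
 For each fixed $k$, the logic \FPC\ captures polynomial time on graphs of
 rank width at most $k$.
\end{theorem}

We obtain it by reading our induction as an ordinary algorithm that rebuilds a
graph from a table of its orbits.

Several ingredients come from earlier work. Split pairs and their nested choice
(Lemma~\ref{la:nested}) are from~\cite[Definition~3.2 and Lemma~4.2]{GN23}. So
is the plan of cutting the graph into definable independent pieces, which for
tree width goes back to Grohe and Mari\~no~\cite{GM99}. Our digraph is a
directed flip in the sense of Boja\'nczyk, Pilipczuk, Przybyszewski,
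Soko{\l}owski and Stamoulis~\cite{BPPSS25}, who use reachability in such flips
to describe sets of small cut rank. Capturing polynomial time by inverting a
table of types is a method of Otto~\cite{Otto97}.

Section~\ref{sec:prelim} fixes notation and Section~\ref{sec:blocks} introduces
blocks. Sections~\ref{sec:wl} and~\ref{sec:fpc} contain the proofs of
Theorems~\ref{thm:wl} and~\ref{thm:fpc}.

\section{Preliminaries}\label{sec:prelim}

Throughout, we fix $k\ge0$ and put $\ell\coloneqq\max\{3k+1,2k+3\}$.

\subsection{Graphs and Rank Width}

Graphs are finite, nonempty, simple and undirected, and their vertices may be
coloured. An \emph{embedding} is an isomorphism onto an induced subgraph. An
isomorphism between two vertex sets means one between the subgraphs they
induce. A tuple $\bar q$ \emph{contains} a tuple $\bar p$ if $\bar p$ arises
from $\bar q$ by deleting and reordering entries.

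Let $M$ be the adjacency matrix of a graph $G$ over $\mathbb F_2$. We write
$M(X,Y)$ for its submatrix with rows $X$ and columns $Y$, and
$\overline X$ for $V(G)\setminus X$. A \emph{rank decomposition} of $G$ is a
rooted binary tree with a set $X_t\subseteq V(G)$ at each node $t$. The root
carries $V(G)$, the leaves carry singletons, and the set at an inner node is
the disjoint union of the sets at its two children. The graph has \emph{rank
width} at most $k$ if it has a rank decomposition of \emph{width} at most $k$,
meaning that every $M(X_t,\overline{X_t})$ has rank at most $k$.

\subsection{The Weisfeiler-Leman Algorithm and Types}

Let $\LC^\ell$ be first-order logic with counting quantifiers
$\exists^{\ge j}$ and only the variables $x_1,\dots,x_\ell$, which may be
requantified. Its atoms express equality, adjacency and colours. The following
theorem is all we need to know about WL.

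\begin{theorem}[\cite{CFI92,IL90}]\label{thm:logic}
 For $d\ge2$, the $d$-dimensional Weisfeiler-Leman algorithm distinguishes two
 coloured graphs if and only if some sentence of $\LC^{d+1}$ does.
\end{theorem}

The \emph{type} of a tuple $\bar p$ of $j\le\ell$ vertices of $G$ is the set of
$\LC^\ell$-formulas $\psi(x_1,\dots,x_j)$ that it satisfies. We write
$(G,\bar p)\equiv(H,\bar p')$ if the two tuples have the same type. For
$j<\ell$, the \emph{$\bar p$-type} of a vertex $u$ of $G$ is the type of
$(\bar p,u)$. Once $(H,\bar p')\equiv(G,\bar p)$ is given, the $\bar p$-type of
a vertex $u'$ of $H$ means the type of $(\bar p',u')$. Isomorphisms preserve
types, and the type of a tuple determines the types of the tuples it contains.
Moreover:
\begin{equation}\label{eq:count}
 \parbox{0.85\textwidth}{\itshape If $(G,\bar p)\equiv(H,\bar p')$ and
 $|\bar p|<\ell$, then $G$ and $H$ have equally many vertices of each
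 $\bar p$-type.}\tag{$*$}
\end{equation}
Indeed, only finitely many $\bar p$-types occur in the two graphs. So a single
formula separates any one of them from the others, and a counting quantifier
expresses how many vertices satisfy it.

\section{Split Pairs and Blocks}\label{sec:blocks}

A \emph{basis} of $X\subseteq V(G)$ is a subset of $X$ whose rows form a basis
of the row space of $M(X,\overline X)$. A \emph{split pair} for $X$ is a tuple
$(\bar a,\bar b)$, where $\bar a$ lists a basis of $X$ and $\bar b$ lists a
basis of $\overline X$. The length of either list is the rank of
$M(X,\overline X)$.

\begin{lemma}\label{la:nested}
 In a rank decomposition of width at most $k$, one can choose a split pair
 $\bar p_t$ for each $X_t$ so that the following holds. For every node $t$ with
 children $t_1,t_2$, there is a tuple $\bar q_t$ of length at most $3k$ that
 contains $\bar p_t$, $\bar p_{t_1}$ and $\bar p_{t_2}$, and whose entries in
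 $X_{t_i}$ all belong to $\bar p_{t_i}$, for $i=1,2$.
\end{lemma}

\begin{proof}
 If $Y$ and $Y'$ are disjoint, then the union of a basis of $Y$ and a basis of
 $Y'$ contains a basis of $Y\cup Y'$, since linear relations between rows
 survive the deletion of columns. So, going up the tree, we can choose bases
 $A_t$ of $X_t$ with $A_t\subseteq A_{t_1}\cup A_{t_2}$. As
 $\overline{X_{t_i}}=\overline{X_t}\cup X_{t_{3-i}}$, we can then go down the
 tree and choose bases $B_t$ of $\overline{X_t}$ with
 $B_{t_i}\subseteq B_t\cup A_{t_{3-i}}$. Let $\bar p_t$ list $A_t$ and $B_t$,
 and let $\bar q_t$ list $A_{t_1}\cup A_{t_2}\cup B_t$.
\end{proof}

We now describe how a split pair cuts a graph into pieces. The definition does
not mention $X$, so it also applies in a second graph for which no
decomposition is given.

\begin{definition}
 A \emph{pivot} of $G$ is a tuple $\bar p=(\bar a,\bar b)$ such that
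 $|\bar a|=|\bar b|\le k$ and $M(\bar a,\bar b)$ is invertible. For
 $u,w\in V(G)$ let
 \[
  \beta(u,w)\coloneqq M(u,\bar b)\,M(\bar a,\bar b)^{-1}\,M(\bar a,w).
 \]
 The empty tuple is a pivot with $\beta=0$. The digraph $D_{\bar p}$ on $V(G)$
 has an arc from $u$ to $w$ whenever $M(u,w)\ne\beta(u,w)$. Its strongly
 connected components are the \emph{$\bar p$-blocks}. We denote the block of
 $u$ by $K(u)$.
\end{definition}

\begin{lemma}\label{la:union}
 If $M(X,\overline X)$ has rank at most $k$, then every split pair $\bar p$ for
 $X$ is a pivot, and $X$ is a union of $\bar p$-blocks.
\end{lemma}

\begin{proof}
 Let $\bar p=(\bar a,\bar b)$. There is a matrix $L$ with
 $M(X,\overline X)=L\,M(\bar a,\overline X)$. In particular,
 $M(X,\bar b)=L\,M(\bar a,\bar b)$. The columns of $M(X,\bar b)$ are
 independent, so $M(\bar a,\bar b)$ is invertible and
 $L=M(X,\bar b)M(\bar a,\bar b)^{-1}$. Thus $M$ and $\beta$ agree on
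 $X\times\overline X$, and no arc leaves $X$.
\end{proof}

If $\bar p$ is a pivot and $(G,\bar p)\equiv(H,\bar p')$, then $\bar p'$ is a
pivot too, and blocks of $H$ are taken with respect to $\bar p'$. Note that
$\beta(u,w)$ depends only on the $\bar p$-types of $u$ and $w$.

\begin{lemma}\label{la:blocks}
 Let $\bar p$ be a pivot of $G$ and let $(G,\bar p)\equiv(H,\bar p')$.
 \begin{enumerate}
  \item\label{it:def} If $(G,\bar p,u,w)\equiv(H,\bar p',u',w')$, then
   $w\in K(u)$ if and only if $w'\in K(u')$.
  \item\label{it:adj} Let $u',w'\in V(H)$ have the same $\bar p$-types as
   $u,w\in V(G)$, respectively. If $K(u)\ne K(w)$ and $K(u')\ne K(w')$, then
   $uw\in E(G)$ if and only if $u'w'\in E(H)$.
  \item\label{it:onto} An embedding of a block of $G$ into $H$ that preserves
   $\bar p$-types maps it onto a block of $H$.
 \end{enumerate}
\end{lemma}

\begin{proof}
 The arcs are defined from the pivot by a quantifier-free formula
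 $\alpha(x,y)$. Reachability in at most $j$ steps is expressed by
 \[
  \rho_0(x,y)\coloneqq(x=y),\qquad
  \rho_{j+1}(x,y)\coloneqq(x=y)\vee\exists z\,\bigl(\alpha(x,z)\wedge\rho_j(z,y)\bigr),
 \]
 where $\rho_j(z,y)$ is $\rho_j(x,y)$ with $x$ and $z$ interchanged. Including
 those for the pivot, this uses at most $2k+3\le\ell$ variables. Taking $j$
 larger than the orders of both graphs proves~\ref{it:def}. It also shows that
 the $\bar p$-type of $u$ determines $|K(u)|$ and the number $h(u)$ of vertices
 reachable from $u$.

 For~\ref{it:adj}, assume by symmetry that $h(u)\le h(w)$. The function $h$
 strictly decreases along every arc between different blocks. So there is no
 arc from $u$ to $w$, and likewise none from $u'$ to $w'$. The two adjacencies
 are therefore given by $\beta(u,w)$ and $\beta(u',w')$, which are equal.

 An embedding as in~\ref{it:onto} preserves $M$ and $\beta$, and hence arcs.
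 Its image thus lies in one block, which has the same size as its domain.
\end{proof}

Let $\bar q$ be a tuple that contains a pivot $\bar p$. We call a
$\bar p$-block \emph{$\bar q$-free} if all entries of $\bar q$ in this block
belong to $\bar p$.

\begin{lemma}\label{la:swap}
 Let $K$ and $K'$ be $\bar q$-free $\bar p$-blocks of the same graph. Every
 isomorphism $\theta\colon K\to K'$ that preserves $\bar p$-types extends to an
 automorphism of the graph that fixes $\bar q$ pointwise.
\end{lemma}

\begin{proof}
 Extend $\theta$ by $\theta^{-1}$ on $K'$ if $K'\ne K$, and by the identity
 outside $K\cup K'$. This permutation preserves $\bar p$-types and maps each
 block isomorphically onto a block. By Lemma~\ref{la:blocks}\ref{it:adj} it is
 an automorphism. It fixes the entries of $\bar p$, as each is the only vertex
 of its $\bar p$-type. The other entries of $\bar q$ lie outside $K\cup K'$.
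\end{proof}

\section{Identifying Graphs of Bounded Rank Width}\label{sec:wl}

We prove Theorem~\ref{thm:wl} by carrying the following property from the
leaves of a decomposition to its root.

\begin{definition}
 Let $\bar p$ be a tuple of fewer than $\ell$ vertices of $G$. A set
 $X\subseteq V(G)$ is \emph{transferable over $\bar p$} if, for every $v\in X$
 and every $(H,\bar p',v')\equiv(G,\bar p,v)$, there is an embedding of $G[X]$
 into $H$ that preserves $\bar p$-types and maps $v$ to $v'$.
\end{definition}

The two children of a node come with different tuples, and their embeddings may
have overlapping images. The next lemma deals with both problems: it passes to
a longer tuple, and it enlarges the set so that membership depends only on the
type.

\begin{lemma}\label{la:extend}
 Let $\bar q$ be a tuple of fewer than $\ell$ vertices of $G$ that contains a
 pivot $\bar p$. Let $X$ be a union of $\bar q$-free $\bar p$-blocks that is
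 transferable over $\bar p$. Then the set $Z$ of all vertices of $G$ whose
 $\bar q$-type occurs in $X$ is a union of $\bar p$-blocks and is transferable
 over $\bar q$.
\end{lemma}

\begin{proof}
 Let $(H,\bar q')\equiv(G,\bar q)$. Blocks refer to $\bar p$ and to the
 corresponding tuple $\bar p'$ in $\bar q'$. We first transfer a single block.

 \begin{claim}\label{cl:block}
  If $u\in Z$ and $u'\in V(H)$ have the same $\bar q$-type, then some
  isomorphism $K(u)\to K(u')$ preserves $\bar q$-types and maps $u$ to $u'$.
  Moreover, $K(u)\subseteq Z$.
 \end{claim}

 \begin{proof}
  Consider any $x\in X$ and $x'\in V(H)$ of the same $\bar q$-type.
  Transferability and Lemma~\ref{la:blocks}\ref{it:onto} give an isomorphism
  $\psi_{x,x'}\colon K(x)\to K(x')$ that preserves $\bar p$-types and maps $x$
  to $x'$. Since $K(x)$ is $\bar q$-free, $K(x')$ is $\bar q'$-free by
  Lemma~\ref{la:blocks}\ref{it:def}.

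  Suppose first that $u\in X$. We show that $\psi_{u,u'}$ preserves
  $\bar q$-types. Given $x\in K(u)$, use~\eqref{eq:count} to choose
  $x'\in V(H)$ of the same $\bar q$-type. By Lemma~\ref{la:swap}, the map
  \[
   \psi_{u,u'}\circ\psi_{x,x'}^{-1}\colon K(x')\to K(u')
  \]
  extends to an automorphism of $H$ that fixes $\bar q'$. It sends $x'$ to
  $\psi_{u,u'}(x)$. So $\psi_{u,u'}(x)$ has the $\bar q$-type of $x'$, which is
  that of $x$.

  For general $u\in Z$, choose $u_0\in X$ of the same $\bar q$-type. The case
  just proved also applies with $(G,\bar q)$ in the role of $(H,\bar q')$. So
  both $\psi_{u_0,u}$ and $\psi_{u_0,u'}$ preserve $\bar q$-types. The first map
  shows that $K(u)\subseteq Z$, and $\psi_{u_0,u'}\circ\psi_{u_0,u}^{-1}$ is the
  required isomorphism.
 \end{proof}

 Now let $v\in Z$ and $v'\in V(H)$ have the same $\bar q$-type. We embed $G[Z]$
 block by block, starting with the map that Claim~\ref{cl:block} gives for $v$
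 and $v'$. Suppose that some $u\in Z$ is not yet mapped. The current map is
 injective and preserves $\bar q$-types, so by~\eqref{eq:count} some $u'$ of
 the same $\bar q$-type lies outside its image. Its domain and image are unions
 of blocks, so we can add the isomorphism $K(u)\to K(u')$ from the claim. The
 final map is an embedding by Lemma~\ref{la:blocks}\ref{it:adj}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:wl}]
 Take a rank decomposition of $G$ of width at most $k$, with the tuples from
 Lemma~\ref{la:nested}. We show by induction that $X_t$ is transferable over
 $\bar p_t$. At a leaf, the map $v\mapsto v'$ is the required embedding.

 Let $t$ have children $t_1,t_2$, let $v\in X_t$, and let
 $(H,\bar p',v')\equiv(G,\bar p_t,v)$. Put $\bar q\coloneqq\bar q_t$. Since
 $|\bar q|+1\le\ell$, repeated use of~\eqref{eq:count} extends $\bar p'$ to a
 tuple $\bar q'$ with $(H,\bar q',v')\equiv(G,\bar q,v)$. Let $Z_i$ be the set
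 of vertices of $G$ whose $\bar q$-type occurs in $X_{t_i}$. By
 Lemmas~\ref{la:nested} and~\ref{la:union} and the induction hypothesis,
 Lemma~\ref{la:extend} applies to $X_{t_i}$ and $\bar p_{t_i}$. It yields
 embeddings $\varphi_i$ of $G[Z_i]$ into $H$ that preserve $\bar q$-types, with
 $\varphi_i(v)=v'$ if $v\in Z_i$. (If $v\notin Z_i$, start from any vertex of
 $Z_i$ and a partner given by~\eqref{eq:count}.) Define
 \[
  \varphi(u)\coloneqq
  \begin{cases}
   \varphi_1(u)&\text{if }u\in Z_1,\\
   \varphi_2(u)&\text{if }u\in Z_2\setminus Z_1.
  \end{cases}
 \]
 To see that $\varphi$ is an embedding, let $u\in Z_1$ and
 $w\in Z_2\setminus Z_1$. The $\bar q$-type of $w$ does not occur in $Z_1$, so
 $\varphi(w)\notin\varphi(Z_1)$. The set $Z_1$ is a union of
 $\bar p_{t_1}$-blocks, and by Lemma~\ref{la:blocks}\ref{it:onto} its image is a
 union of the corresponding blocks of $H$. Thus $u,w$ lie in different blocks,
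 and so do $\varphi(u),\varphi(w)$. By Lemma~\ref{la:blocks}\ref{it:adj}, one
 pair is adjacent exactly if the other is. Finally, $\varphi$ maps $v$ to $v'$
 and preserves $\bar q$-types, hence also $\bar p_t$-types. Restricting it to
 $X_t\subseteq Z_1\cup Z_2$ completes the induction.

 At the root, we find that $V(G)$ is transferable over the empty tuple. Suppose
 that $H$ satisfies the same $\LC^\ell$-sentences as $G$. By~\eqref{eq:count},
 the graphs have the same order and contain vertices $v,v'$ of the same type.
 So $G$ embeds into $H$, and the embedding is an isomorphism. By
 Theorem~\ref{thm:logic}, WL identifies $G$ in every dimension
 $d\ge\ell-1=\max\{3k,2k+2\}$.
\end{proof}

\section{Capturing Polynomial Time}\label{sec:fpc}

We turn to Theorem~\ref{thm:fpc}. In this section, $G$ is an uncoloured graph
of rank width at most $k$ with $n$ vertices. We ignore the trivial case $n=1$.

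\subsection{Background from Descriptive Complexity}

The logic \FPC\ extends first-order logic by inflationary fixed points, by an
ordered number sort $\{0,\dots,n\}$, and by counting; see~\cite{Gro17,Otto97}.
Its sentences can be evaluated in polynomial time. It \emph{captures polynomial
time} on a class if every isomorphism-invariant polynomial-time property agrees
on that class with some sentence. We use two standard results.
\begin{enumerate}[label=(F\arabic*)]
 \item\label{f:iv} On ordered structures, fixed-point logic defines every
  relation computable in polynomial time~\cite{Imm86,Var82}. Within \FPC, this
  applies to any structure that has been defined on tuples of numbers.
 \item\label{f:order} For each $j$, some \FPC-formula defines in every graph a
  linear preorder on the $j$-tuples of vertices whose classes are the
  $\LC^j$-types~\cite{Otto97}.
\end{enumerate}
By~\ref{f:iv}, it suffices to define a graph on $\{0,\dots,n-1\}$ that is
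isomorphic to $G$, using a formula that depends only on $k$.

\subsection{Rebuilding a Graph from Its Orbits}

Let $m\coloneqq3k+2$. The \emph{orbit table} of $G$ has one entry for each
orbit of the automorphism group on tuples of length at most $m$. The entry
records the size of the orbit, the equalities and adjacencies within a tuple of
the orbit, and the orbits of the tuples it contains, indexed by their positions.
For a tuple $(\bar p,u,w)$ with $\bar p$ a pivot, it also records $|K(u)|$ and
whether $w\in K(u)$.

\begin{lemma}\label{la:table}
 The orbit table is \FPC-definable on tuples of numbers, by formulas that
 depend only on $k$.
\end{lemma}

\begin{proof}
 Let $\bar v,\bar w$ be tuples of length at most $m$ with the same
 $\LC^{\ell+m}$-type in $G$. Colour each vertex by the set of its positions in
 $\bar v$, and in a second copy of $G$ do the same with $\bar w$. Reserving $m$
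 variables for the tuples, we see that the two coloured graphs satisfy the same
 $\LC^\ell$-sentences. By Theorems~\ref{thm:wl} and~\ref{thm:logic}, they are
 isomorphic. So the orbits are the $\LC^{\ell+m}$-types, and~\ref{f:order}
 orders those of each length (pad a nonempty tuple by repeating its last
 entry). Name an orbit by its length and the number of tuples preceding it,
 written as a tuple of numbers. All recorded data are definable by counting and
 reachability.
\end{proof}

\begin{lemma}\label{la:rebuild}
 For fixed $k$, a graph isomorphic to $G$ can be computed from the orbit table
 in time polynomial in $n$.
\end{lemma}

\begin{proof}
 The \emph{$\bar q$-label} of a vertex $u$ is the orbit of $(\bar q,u)$. The
 number of vertices with this label is a quotient of two orbit sizes. A
 \emph{$\bar q$-copy} of $S\subseteq V(G)$ is a labelled graph isomorphic to
 $G[S]$ with its $\bar q$-labels. Labels determine types. So, by
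 Lemma~\ref{la:blocks}\ref{it:adj}, the adjacency of two vertices in different
 $\bar p$-blocks depends only on their $\bar p$-labels, and we can look it up
 in the table.

 The algorithm stores $\bar p$-copies of $\bar p$-blocks, for various pivots
 $\bar p$. A block is \emph{known} if a copy of it is stored. Blocks that share
 a label are related by an automorphism and have the same copies. Hence the
 label of a vertex tells us whether its block is known, and we need at most one
 copy per label. Initially we store copies of all blocks of size one.

 In each round we run through all orbits of tuples $\bar q$ of length at most
 $3k$, and all pairs of pivots $\bar p_1,\bar p_2$ contained in $\bar q$,
 specified by their positions. Let $Z_i$ be the union of the known
 $\bar q$-free $\bar p_i$-blocks. Membership in $Z_i$ can be read off from the
 $\bar q$-label. We perform four steps.
 \begin{enumerate}
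  \item \emph{Relabel the blocks.} If two vertices of $Z_i$ have the same
   $\bar p_i$-label, an automorphism fixing $\bar p_i$ maps one to the other.
   Lemma~\ref{la:swap}, applied to its restriction to the block of the first
   vertex, shows that they have the same $\bar q$-label. So the table lets us
   turn the stored copies of the blocks in $Z_i$ into $\bar q$-copies.
  \item \emph{Build a $\bar q$-copy of $Z_i$.} Start with no vertices. While
   some label occurs less often than it does in $Z_i$, add a disjoint copy of a
   block of $Z_i$ in which this label occurs. At every stage the copies
   represent distinct blocks, because a label that is still short occurs in a
   block not yet represented. Then look up the edges between different blocks.
  \item \emph{Build a $\bar q$-copy of $Z_1\cup Z_2$.} From the copy of $Z_2$,
   delete the vertices whose labels occur in $Z_1$, and add the copy of $Z_1$.
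   The edges between the two parts can be looked up, since $Z_1$ is a union of
   $\bar p_1$-blocks. If the result has $n$ vertices, output it and stop.
  \item \emph{Extract new blocks.} For each pivot $\bar p$ contained in
   $\bar q$, the labels determine $\beta$. So we can compute, in the copy, the
   strong components of $D_{\bar p}[Z_1\cup Z_2]$. Each lies in a
   $\bar p$-block, and comparing sizes tells us whether it is the whole block.
   This finds all $\bar p$-blocks contained in $Z_1\cup Z_2$. Store those not
   yet known, with their $\bar p$-labels.
 \end{enumerate}
 All copies constructed are correct, so any output is isomorphic to $G$. A
 round takes polynomial time, and only polynomially many rounds can store a new
 block.

 Suppose that some round neither stores a new block nor produces an output.
 Take a rank decomposition of width at most $k$, with the tuples from
 Lemma~\ref{la:nested}. We claim that all $\bar p_t$-blocks in $X_t$ are known,
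 for every $t$. This holds at the leaves. If it holds at the children of $t$,
 then the choice $\bar q=\bar q_t$ and $\bar p_i=\bar p_{t_i}$ gives
 $X_{t_i}\subseteq Z_i$, so Step~(4) establishes it at $t$. But at the root
 this choice gives $Z_1\cup Z_2=V(G)$, and Step~(3) produces an output, a
 contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fpc}]
 Define the orbit table by Lemma~\ref{la:table}, and apply~\ref{f:iv} to the
 algorithm of Lemma~\ref{la:rebuild}. This defines a copy of $G$ on
 $\{0,\dots,n-1\}$. By~\ref{f:iv} again, every polynomial-time property of this
 copy is expressible in \FPC.
\end{proof}

\section{Conclusions}

Both theorems of Grohe and Neuen follow from one structural fact: a split pair
partitions the graph into definable blocks, and adjacency between blocks is
determined by types.

The proof of Theorem~\ref{thm:wl} makes only two demands on the number of
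variables. It needs $2k+3$ to define the blocks, and $|\bar q_t|+1$ at a node
$t$. If every inner node has a leaf as a child, then $|\bar q_t|\le2k+1$. So the
same proof recovers the bound $2k+2$ of Kalampakas~\cite{Kal26} for linear rank
width at most $k$. We do not know whether dimension $2k+O(1)$ suffices for all
graphs of rank width at most $k$. The lower bounds in~\cite{GN23,Kal26} are
about $k/2$.

\end{document}
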